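\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[Complex Hadamard matrices of order $6$]{Complex Hadamard matrices of order $6$:\\ a four-sphere and a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of equivalence classes of complex Hadamard matrices of order $6$ is homeomorphic to the disjoint union of the sphere $S^4$ and one point, Tao's matrix. Complex conjugation acts on the sphere as a reflection, and every matrix off the equator has a unique canonical division into $3\times3$ blocks. We also remove the finiteness hypothesis from Sz\"oll\H{o}si's dilation theorem: any three orthogonal unimodular rows of length $6$ extend to a complex Hadamard matrix, and explicit inequalities decide which $3\times3$ matrices occur as submatrices.
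\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 05B20, secondary 57S17.

{\bf Keywords and phrases.} {\it Complex Hadamard matrices, dilation, moduli space}

\section{Introduction}

A complex Hadamard matrix is a square matrix with unimodular entries and pairwise orthogonal rows. Two such matrices are equivalent if one arises from the other by permuting and rephasing rows and columns. Every class contains a dephased matrix, one whose first row and column consist of ones. The classes of a given order form a compact space, and the classification problem asks what this space is.

For orders $2$, $3$ and $5$ it is a point, and for order $4$ it is an interval; order $5$ is a theorem of Haagerup \cite{Ha}. In order $6$ there are Tao's isolated matrix $S_6^{(0)}$ \cite{Tao}, several families with one or two parameters \cite{Sz1,TZ}, and Karlsson's family with three \cite{K1,K2}. Sz\"oll\H{o}si \cite{Sz2} introduced an algorithm which dilates a $3\times3$ corner to a matrix of order $6$. His main theorem says that it finds all dilations, provided that the corner admits only finitely many adjacent blocks. He conjectured that it reaches every matrix apart from those of Tao and Karlsson. Bondal and Zhdanovskiy \cite{BZ1} proved that a four-dimensional family exists.

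The strongest results so far are due to C\'ardenes Wuttig and Tindall. In \cite{CT1} they proved Sz\"oll\H{o}si's conjecture. In \cite{CT2} they showed that a corner can be dilated when a certain discriminant is strictly positive, and that all classes except those of $S_6^{(0)}$ and the Fourier matrix $F_6$ arise in this way. They deduced that the space $\mathcal X$ of classes other than Tao's is connected. With this they classified the mutually unbiased bases of $\mathbb C^6$, whose maximal number had just been shown to be three \cite{OAI}. Their parametrization is many-to-one, since a matrix has $400$ corners, and it does not identify the space $\mathcal X$.

Our aim is to identify it: we prove that \emph{$\mathcal X$ is homeomorphic to $S^4$} (Theorem \ref{main}). The key fact is that a matrix which is not equivalent to its conjugate has exactly two corners satisfying a short list of inequalities, and these two are complementary. We also give the dilation theorem an unconditional form. Every triplet of orthogonal unimodular rows can be completed, and the completion is unique outside three explicit cases (Lemma \ref{rigid} and Theorem \ref{complete}). This yields an embedding criterion valid for all corners, including those with zero discriminant or infinitely many adjacent blocks (Corollary \ref{corner}).

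The proofs need no computer and do not depend on \cite{CT1,CT2}; we point out the overlaps where they occur. We use one theorem of Karlsson and some standard topology.

Section 2 treats $3\times3$ blocks and triplets of rows. Section 3 states the main theorem and lists the steps of its proof, and Section 4 carries them out.

\section{Preliminary results}

We call a vector or matrix \emph{flat} if its entries lie on the unit circle $\mathbb T$. We put $\langle u,v\rangle=\sum u_j\overline v_j$ and $\omega=e^{2\pi\ii/3}$, and we write matrices of order $6$ in $3\times3$ blocks as
\[H=\begin{bmatrix}E&B\\ C&D\end{bmatrix}.\]
For a flat matrix $X$ with three rows $X_1,X_2,X_3$, form the entrywise quotients $x=X_1/X_2$, $y=X_2/X_3$, $z=X_3/X_1$, and set
\[\gamma(X)=(p,q,r)=\Big(\sum x_j,\ \sum y_j,\ \sum z_j\Big).\]
The rows of $[E,B]$ are orthogonal exactly when $\gamma(B)=-\gamma(E)$. So our first task is to invert $\gamma$ on $3\times3$ matrices.

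To any $(p,q,r)\in\mathbb C^3$ we attach the quantities
\begin{gather*}
P=|p|^2-1,\quad Q=|q|^2-1,\quad R=|r|^2-1,\quad \Phi=PQR,\\
s=|p|^2+|q|^2+|r|^2,\quad t=2\Re(pqr),\quad \psi(u)=u^2(s-3-2u),
\end{gather*}
and the auxiliary polynomials
\begin{gather*}
\eta=9-s+t,\quad g=27-3s+t,\quad h=\Phi+s^2-28s+163+t(15-s),\\
\delta=9-|p|^2,\quad N=2\delta\eta-h,\quad \Xi=(3-|p|^2)q\overline r+pq^2+\overline p\,\overline r^2 .
\end{gather*}
With $a=|p|^2$ and $\sigma=|q|^2+|r|^2$ we have
\begin{align*}
N&=(1-a)|qr|^2-\sigma^2+(9+a)\sigma-a\delta+t(\sigma+3-a),\\
|\Xi|^2&=(1-a)\delta|qr|^2+a\sigma^2+(3-a)\sigma t+t^2 .
\end{align*}
Expanding, one obtains the following identities, the last one for $\eta\ge0$:
\begin{gather}
|\Xi|^2+\delta^2\eta-\delta N=g^2,\label{id1}\\
N=|3\overline r+pq|^2-|r|^2|\overline r-pq|^2+\eta(|q|^2-|p|^2),\label{id2}\\
4\eta|\Xi|^2-N^2=4\eta g^2-h^2,\qquad \pm2g\sqrt\eta-h=\psi(2\mp\sqrt\eta)-\Phi.\label{id3}
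\end{gather}

For a flat $3\times3$ matrix $X$, let $m(X)$ be its permanent after the columns are rephased to make $X_3=(1,1,1)$, and let
\[w(X)=\frac{\per X\,(\det X)^2}{\prod_{j,k}X_{jk}} .\]
The number $w(X)$ is invariant under equivalence and transposition. It was introduced in \cite{CT2}, where its modulus and real part are expressed through the Gram matrix. The symmetry of $\Phi$ in the next lemma goes back to \cite{BZ1}.

\begin{lemma}\label{inv}
A flat $3\times3$ matrix $X$ satisfies
\[|\det X|^2=g,\quad |m|^2=\eta,\quad 2\Re(\overline m\Xi)=N,\quad w=\delta\eta-m\overline\Xi,\quad 2\Re w=h.\]
In particular $X$ and $X^T$ have the same $s$, $t$ and $\Phi$, and these determine $w$ up to conjugation.
\end{lemma}
\begin{proof}
Assume $X_3=(1,1,1)$. Let $d=\det X$ and let $\Pi$ be the product of all entries. Then $|d|^2=\det XX^*=g$. The nine quotients of an even by an odd term of the permanent are, up to inversion, the cross-ratios of the nine $2\times2$ submatrices. Their real parts add up to $(s-9)/2$. Hence $|m|^2-|d|^2=2(s-9)$, that is, $|m|^2=\eta$.

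Put $k=\sum_jX_{1j}X_{2j}=q\overline r-m$. The matrix with rows $X_1$, $X_2$ and the entrywise product $X_1X_2$ has determinant $-\Pi\overline d$. Multiplying it by $X^*$ gives
\begin{equation}\label{det}
-\Pi\overline d^{\,2}=\det\begin{bmatrix}3&p&\overline r\\ \overline p&3&q\\ q&\overline r&k\end{bmatrix}=\Xi-\delta m .
\end{equation}
This proves the formula for $w$. Taking moduli and using \eqref{id1}, we get $2\Re(\overline m\Xi)=N$ when $\delta\ne0$, and hence always by continuity. Thus $2\Re w=h$.
\end{proof}

For $\gamma\in\mathbb C^3$ let $\mathcal B(\gamma)$ be the space of flat $3\times3$ matrices with $\gamma(X)=\gamma$, modulo permuting and rephasing columns. Let
\[\mathcal C(\gamma)=\{m\in\mathbb C:\ |m|^2=\eta,\ 2\Re(\overline m\Xi)=N\}.\]
The blocks adjacent to a corner were found in \cite{CT2} when $4\eta g^2>h^2$. We need the degenerate cases too.

\begin{proposition}\label{gram}
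Suppose that $s<9$.
\begin{enumerate}[(a)]
\item The map $m$ takes $\mathcal B(\gamma)$ onto $\mathcal C(\gamma)$ and has connected fibres.
\item $\mathcal B(\gamma)\neq\emptyset$ if and only if $\eta\ge0$ and $\psi(2+\sqrt\eta)\le\Phi\le\psi(2-\sqrt\eta)$.
\item If $P,Q,R>0$ and $s+|t|\le5$, then $\Im w$ is a bijection from $\mathcal B(\gamma)$ to the set of real $\tau$ with $4\tau^2=4\eta g^2-h^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma \ref{inv} the image lies in $\mathcal C(\gamma)$. Fix $m\in\mathcal C(\gamma)$ and put $k=q\overline r-m$. As $\delta>0$ and $g=\eta+2(9-s)>0$, there is a basis $e_1,e_2,e_3$ of $\mathbb C^3$ with
\[\|e_j\|^2=3,\quad\langle e_1,e_2\rangle=p,\quad\langle e_2,e_3\rangle=q,\quad\langle e_3,e_1\rangle=r.\]
Elements of $\mathcal B(\gamma)$ correspond to orthonormal bases, up to order and phases, in which all three $e_j$ are flat. If $m(X)=m$, the unitary operator $U=\diag(X_1/X_3)$ satisfies
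\begin{equation}\label{U}
Ue_3=e_1,\qquad\langle Ue_2,e_3\rangle=k,\qquad\langle Ue_2,e_2\rangle=\Tr U=\overline r .
\end{equation}
We first find all unitary solutions of \eqref{U}.

The vector $f=Ue_2$ is determined, since its inner products with $e_1,e_2,e_3$ must be $q,\overline r,k$. We claim that $\|f\|^2=3$. Write $e_3=e'+e''$ and $f=f'+f''$, with $e',f'$ in the plane spanned by $e_1,e_2$ and $e'',f''$ on its normal line. The antiunitary map of this plane which exchanges $e_1$ and $e_2$ sends $e'$ to $f'$, so $\|f'\|=\|e'\|$. Schur complements and the second equality in \eqref{det} give $\delta\|e''\|^2=g$ and $\delta\langle f'',e''\rangle=\Xi-\delta m$. The last number has modulus $g$ by \eqref{id1}. So $\|f''\|=\|e''\|$, and the claim follows.

Thus $e_3\mapsto e_1$, $e_2\mapsto f$ is an isometry between two planes. Its unitary extensions form a circle $U_\lambda$, $\lambda\in\mathbb T$, with $\Tr U_\lambda=c_0+\lambda c_1$. Here $c_0$ is the trace of the compression to the span of $e_2,e_3$. Since complementary minors of a unitary matrix have equal moduli, $|c_1|$ is the modulus of the determinant of this compression. Hence
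\[(9-|q|^2)(\overline r-c_0)=3\overline r+pq-m\overline q,\qquad (9-|q|^2)|c_1|=|\overline r^2-pq\overline r+pm| .\]
By \eqref{id2}, the squared moduli of the right sides differ by $N-2\Re(\overline m\Xi)=0$. So \eqref{U} has one solution if $c_1\ne0$, and a circle of solutions otherwise.

Now fix a solution $U$. For $v=e_2,e_3$ we have $\|v\|^2=\Tr I$ and $\langle Uv,v\rangle=\Tr U$. Up to three distinct points of $\mathbb T$ are affinely independent. Therefore the projection of $v$ to each eigenspace has squared norm equal to the dimension of that eigenspace. If the spectrum is simple, then $e_2$, $e_3$ and $e_1=Ue_3$ are flat in the unique eigenbasis.

Otherwise $U$ has an eigenplane, as $|r|<3$. We need a basis of this plane in which two given vectors are flat. On the Bloch sphere this is an axis perpendicular to two given axes, so the solutions form a point or a circle. A circle requires the two vectors to be proportional, which contradicts $g>0$, or orthogonal, which gives $|q|=1$.

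The fibre over $m$ is compact and maps onto the connected set of solutions of \eqref{U} with connected fibres. So it is nonempty and connected.

(b) The set $\mathcal C(\gamma)$ is nonempty exactly when $\eta\ge0$ and $N^2\le4\eta|\Xi|^2$. Now use \eqref{id3}.

(c) Here
\[\Re\frac{\Xi}{q\overline r}=3-|p|^2+\frac t2\left(|q|^{-2}+|r|^{-2}\right)\ge3-|p|^2-|t|\ge Q+R>0 .\]
So $\Xi\ne0$, and $m\mapsto\Im w=\Im(\overline m\Xi)$ is a bijection from $\mathcal C(\gamma)$ to the stated set. If $c_1=0$, then $3\overline r+pq=m\overline q$ and $pm=pq\overline r-\overline r^2$. Eliminating $m$ shows that $\Xi$ vanishes at $(q,p,r)$, which the same estimate excludes. Since also $|q|\neq1$, each fibre in (a) is a point.
\end{proof}

We turn to the set $\mathcal T$ of \emph{triplets}, the flat $3\times6$ matrices with orthogonal rows. Let $F=(\omega^{jk})$ be the Fourier matrix of order $3$, and for a diagonal unitary $\Delta$ put
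\[T_\Delta=[F,\Delta F],\qquad H_\Delta=\begin{bmatrix}F&\Delta F\\F&-\Delta F\end{bmatrix}.\]
A matrix is of \emph{Fourier type} if it is equivalent to some $H_\Delta$ or $H_\Delta^T$. Two rows form a \emph{real pair} if their quotient takes only two opposite values. A triplet is \emph{singular} if it contains a real pair or is equivalent to $T_I$, and \emph{regular} otherwise. It is \emph{exceptional} if it is equivalent to $T_{\diag(1,1,\omega)}$. We count completions of a triplet to a Hadamard matrix up to permuting and rephasing the new rows.

\begin{lemma}\label{rigid}
\begin{enumerate}[(a)]
\item At a regular triplet $T$ the map $\gamma:\mathbb T^{18}\to\mathbb C^3$ is a submersion. Moreover, if $A$ is Hermitian and $\ii AT$ is tangent to $\mathbb T^{18}$, then $A$ is diagonal.
\item A singular triplet has completions. All are of Fourier type, and their new rows form a singular triplet.
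\item An exceptional triplet has two completions, one of Fourier type and one equivalent to $S_6^{(0)}$. Any other regular triplet has at most one.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the real vector space
\[K(T)=\{(a,b,c)\in\mathbb C^3:\ \Re(ax_j+by_j+cz_j)=0\text{ for all }j\}.\]
We claim that if $\dim K(T)\ge2$, then $T$ is equivalent to some $T_\Delta$. In this case the six defining forms satisfy a relation besides the vanishing of their sum. So $T\Lambda T^*=0$ for a nonzero real traceless $\Lambda=\diag(\lambda_j)$. The matrix $S=T^*T-3I$ has zero diagonal and $S^2=9I$, whence
\[\Tr\big((S\Lambda+\Lambda S)^2\big)=2\Tr\big((S+3I)\Lambda(S+3I)\Lambda\big)=0 .\]
Thus $(\lambda_j+\lambda_k)S_{jk}=0$. Say $\lambda_1\ne0$, and let $J_\pm=\{j:\lambda_j=\pm\lambda_1\}$. The invertible matrix $S$ exchanges the corresponding coordinate subspaces, so $|J_+|=|J_-|$.

If this size is $3$, then $T$ consists of two Hadamard blocks, as claimed. Otherwise $J_+\cup J_-$ or its complement is an $S$-invariant set $\{j,k\}$. Then $|S_{jk}|=3$, and after rephasing both columns are $(1,1,1)^T$. The other four are orthogonal to them, so they are multiples of the other two columns of $F$. Each occurs twice because $p=0$. So $T$ is equivalent to $T_I$, and the claim is proved.

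Let $x_0,y_0,z_0$ be the cyclic quotients of the diagonal entries of $\Delta$. Then
\begin{equation}\label{K}
K(T_\Delta)=\{(a,b,c):\ a+b+c=0,\ ax_0+by_0+cz_0=0\},
\end{equation}
and $T_\Delta$ is singular exactly when $x_0=y_0=z_0$.

(a) If either assertion fails, there is a nonzero $(a,b,c)$ with $\Im(ax_j)=\Im(by_j)=\Im(cz_j)$ for all $j$. For the second assertion it is $(A_{21},A_{32},A_{13})$. If only one coordinate is nonzero, $T$ has a real pair. Otherwise $\ii(a,-b,0)$ and $\ii(0,b,-c)$ are independent elements of $K(T)$. We may then assume $T=T_\Delta$, and \eqref{K} gives $a=b=c$ and $x_0=y_0=z_0$.

(b) Normalize a real pair to $(1,1,1,\pm1,\pm1,\pm1)$. A flat row orthogonal to both is a multiple of $(f_a,\lambda f_b)$, where $f_1,f_2$ are the nonconstant rows of $F$. Two such rows are orthogonal exactly when both indices differ, or both agree and the phases $\lambda$ are opposite. So the completions exist and are equivalent to matrices $H_\Delta$, and the new rows contain a real pair. For $T_I$, the new rows are $[F',-F']$ with $F'$ any Hadamard matrix of order $3$, and we get the matrices $H_\Delta^T$.

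(c) Suppose that a regular $T$ is completed by both $T'$ and $UT'$, with $U$ unitary and not monomial. By (b), $T'$ is regular. For each row $u$ of $U$, the vector $\hat u=(u_1\overline u_2,u_2\overline u_3,u_3\overline u_1)$ lies in $K(T')$, and the product of its coordinates is nonnegative. The three vectors $\hat u$ add up to zero and are not all zero.

If $\dim K(T')=1$, two nonzero ones are negative multiples of each other, so their coordinate products vanish. Such a $\hat u$ has just one nonzero coordinate. Then $T'$ has a real pair, a contradiction. Hence $T'$ consists of two Hadamard blocks, and so does $T$.

We may now take $T=T_\Delta$ and $T'=[F,-\Delta F]$. Every $\hat u$ is a complex multiple of $(y_0-z_0,z_0-x_0,x_0-y_0)$, which has at least two nonzero coordinates. So some row of $U$ has no zero entry, and by orthogonality no $\hat u$ vanishes. The ratios $|u_1|:|u_2|:|u_3|$ are then the same in all rows, which forces $|u_j|^2=1/3$. Thus $x_0,y_0,z_0$ form an equilateral triangle. Their product is $1$, so they are the three cube roots of unity and $T$ is exceptional. Positivity of the coordinate product leaves three choices for $\hat u$, so there is at most one further completion.

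Finally, $S_6^{(0)}$ consists of cube roots of unity and contains $F$ as a submatrix \cite{Tao}. So it completes some $T_\Delta$. It has no $2\times2$ Hadamard submatrix and is therefore not of Fourier type. Hence it is the further completion.
\end{proof}

\begin{lemma}\label{conn}
The space of regular triplets is connected modulo equivalence.
\end{lemma}
\begin{proof}
We first show that the set
\[\mathcal G=\{\gamma:\ s\le27/5,\ \mathcal B(\gamma)\ne\emptyset,\ \mathcal B(-\gamma)\ne\emptyset\}\]
is connected. For $s\le27/5$ we have $\Phi>-3$, whereas $\psi(u)<-6$ for $u\ge2$. So the lower bounds in Proposition \ref{gram}(b) hold automatically. Hence a path starting in $\mathcal G$ stays there if $s,t$ are constant and $\Phi$ does not increase. We may also rephase $p,q,r$, keeping their product fixed.

Keeping $s$ and $pqr$ fixed, increase the second elementary symmetric function of $|p|^2,|q|^2,|r|^2$ until the two largest coincide. This lowers $\Phi$. Say now $P=Q=u\ge(s-3)/3$, so that $\Phi=\psi(u)$. Note that $\psi'(u)=2u(s-3-3u)$.

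CASE 1: $u\le0$. Decrease $u$ to $(s-3)/3$ with $s$ fixed. As $|pqr|$ grows, $t$ can be kept fixed too. After rephasing we reach $(p,p,p)$ with $|p|\le1$. For every $|p|\le1$ the roots of
\begin{equation}\label{cubic}
\lambda^3-p\lambda^2+\overline p\lambda-1=\lambda^2(\lambda-p)-(1-\overline p\lambda)
\end{equation}
are unimodular, with sum $p$ and product $1$. They are the quotients $x_j$ of a flat circulant matrix with $\gamma=(p,p,p)$. So the segment from our point to $0$ lies in $\mathcal G$.

CASE 2: $u>0$. Increase $u$, with $s,t$ fixed, until $pqr$ is real. Rephase so that $p=q>0$ and $r$ is real. Since $\psi$ is strictly decreasing on $[u,\infty)$, the upper bounds in Proposition \ref{gram}(b) give $\sqrt{9-s\pm t}\ge2-u=3-p^2>0$. For real triples $(p,p,r)$ we have
\begin{gather*}
\eta-(3-p^2)^2=4p^2-(p^2-r)^2,\\
4\eta g^2-h^2=(3-r)^2\big(4p^2-(p^2-r)^2\big)\big((1-r)p^2+r(3+r)\big)^2 .
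\end{gather*}
The first identity, applied to $\pm r$, gives $p^2+|r|\le2p$. This persists along the segment to $0$, and by the two identities that segment lies in $\mathcal G$.

Next let $\mathcal O\subseteq\mathcal T$ be nonempty, open, closed and invariant under equivalence. With $S$ as above we have $\sum_{j<k}|S_{jk}|^2=27$. By Lemma \ref{inv}, the mean of $s$ over the twenty $3\times3$ submatrices of a triplet is therefore $27/5$. So the closed set $\mathcal G'=\{\gamma(E):[E,B]\in\mathcal O\}\cap\mathcal G$ is nonempty.

We show that $\mathcal G'$ is open in $\mathcal G$. By Proposition \ref{gram}(a) and compactness, the points $(\gamma(E),m(E),m(B))$ coming from $\mathcal O$ form an open and closed part of
\[\{(\gamma,m,m'):\gamma\in\mathcal G,\ m\in\mathcal C(\gamma),\ m'\in\mathcal C(-\gamma)\}.\]
Each $\mathcal C(\pm\gamma)$ is either connected or a transversal intersection of a line and a circle. So if $\gamma_n\to\gamma$ in $\mathcal G$, a subsequence has lifts converging to a point of any prescribed component of the fibre over $\gamma$. This proves openness.

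Hence $0\in\mathcal G'$. So $\mathcal O$ contains one, and therefore all, of the triplets $T_\Delta$. The same would hold for a nonempty complement of $\mathcal O$. Thus $\mathcal T$ is connected modulo equivalence.

It remains to check that every singular triplet has a neighbourhood in $\mathcal T$ whose regular part is dense and connected. We work modulo column phases.

At $x=(1,1,1,-1,-1,-1)$ the equations $q=r=0$ have full rank in the variables $y_j$. So $\mathcal T$ is locally the product of a ball and $\{x:\sum x_j=0\}$. After a rotation of $x$,
\[x_1+x_2+x_3=3-\varepsilon=-(x_4+x_5+x_6).\]
The regular triplets are those with $\varepsilon>0$. By the Morse lemma each of the two equations then defines a small circle, and the assertion follows.

Near $T_I$, write the vectors $(x_j,y_j,z_j)$ componentwise as $\omega^k\exp\ii(\theta_k\pm\varphi_k)$, $k=0,1,2$. Here $\theta_k,\varphi_k\in\mathbb R^3$ are small and have coordinate sum zero. The equations are
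\[\sum_k\omega^ke^{\ii\theta_{kl}}\cos\varphi_{kl}=0\qquad(l=1,2,3).\]
They express the two differences $\theta_{kl}-\theta_{0l}$ analytically through the squares $\varphi_{kl}^2$. The linear part is an invertible function of the two differences $\varphi_{kl}^2-\varphi_{0l}^2$, the same for each $l$. Put $\varphi_k=\sqrt{\rho_k}\,n_k$ with unit vectors $n_k$. The zero-sum conditions on $\theta_k-\theta_0$ become $\rho_k-\rho_0=O(|\rho|^2)$ for $k=1,2$. By the implicit function theorem they determine $\rho_1,\rho_2$ from $\rho_0,n_0,n_1,n_2$. So $\mathcal T$ is locally a ball times a cone over a $3$-torus, and only the vertex gives singular triplets.
\end{proof}

Let $\mathcal H$ be the set of all complex Hadamard matrices of order $6$, and let $\mathcal M$ consist of those not equivalent to $S_6^{(0)}$. The second part of the next theorem is close to \cite{CT2}, where local charts and connectedness modulo equivalence are obtained by other means. We view $\mathcal H$ as an intersection of Lagrangian submanifolds, in the spirit of \cite{BZ2}.

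\begin{theorem}\label{complete}
Every triplet has a completion, and a regular triplet has exactly one in $\mathcal M$. The set $\mathcal M$ is a compact connected real-analytic manifold of dimension $15$.
\end{theorem}
\begin{proof}
The rows of any $H\in\mathcal H$, or of its transpose, can be divided into two regular triplets. Indeed, by Lemma \ref{rigid}(b) one regular triplet suffices, and only $H_\Delta$ needs attention. It contains $T_\Delta$ and $T_{\diag(-1,1,1)\Delta}$, which are not both singular.

By Lemma \ref{rigid}(a), the solutions of the linearized equations at $H$ therefore project to a $12$-dimensional space with a $3$-dimensional kernel. So near any point, $\mathcal H$ is the zero set of some analytic functions on a connected $15$-dimensional analytic manifold. If these functions vanish on an open set, they vanish identically. Hence the points near which $\mathcal H$ is a $15$-manifold form an open and closed subset of $\mathcal H$.

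We show that $F_6=(e^{\pi\ii jk/3})_{j,k\in\mathbb Z_6}$ is such a point. For arbitrary complex blocks define
\begin{gather*}
f(X)=\prod_{j<k}\big(|(XX^*)_{jk}|^2-1\big)-\prod_{j<k}\big(|(X^*X)_{jk}|^2-1\big),\\
\Theta(H)=f(E)-f(B)-f(C)+f(D).
\end{gather*}
The function $\Theta$ vanishes on $\mathbb T^{36}$ by Lemma \ref{inv}. It vanishes on $\sqrt6\,U(6)$ because its eight products cancel in pairs. For both submanifolds, multiplication by $\ii$ takes normal vectors to tangent vectors. So the flow of $\ii\nabla\Theta$ preserves $\mathcal H$. There is such a flow for every division into blocks.

In $F_6$, place $E$ on rows $0,1,2$ and columns $0,1,3$. In each block the inner products have squared moduli $1,1,3$ for the rows and $4,0,1$ for the columns. Writing $c_k$ for the full columns, we find
\[d\Theta=6\,d\Re\big(\langle c_0,c_3\rangle-\langle c_2,c_5\rangle\big).\]
So the flow turns the entry $(j,k)$ at the rate $6(-1)^ja_k$, where $a=(1,0,-1,1,0,-1)$. Shifting the columns by one and transposing give four independent directions in all. They have zero row and column sums, so they are independent of the $11$ rephasings. Composing the flows immerses a $15$-dimensional ball in $\mathcal H$. Thus the component $\mathcal M'$ of $F_6$ in $\mathcal H$ is a compact $15$-manifold.

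The entries of $F_6$ in odd rows and in columns $l,l+3$ may be multiplied by any common phase, independently for $l=0,1,2$. The phase $-1$ exchanges these two columns. The transposed deformation, with phases $\omega^l$, permutes the odd columns cyclically. These permutations generate the symmetric group, and $F_6=F_6^T$. So $\mathcal M'$ is invariant under equivalence and transposition. As $H_I$ is equivalent to $F_6$, it contains all matrices of Fourier type.

By the dimension count above, projection to the first three rows is a submersion from $\mathcal M'$ to $\mathcal T$ wherever these rows are regular. Its image is therefore open and closed in the set of regular triplets. By Lemma \ref{conn} it contains them all. Lemma \ref{rigid} now gives $\mathcal M\subseteq\mathcal M'$. If $S_6^{(0)}$ were in $\mathcal M'$, all triplets near an exceptional one would have two completions, contrary to Lemma \ref{rigid}(c). So $\mathcal M=\mathcal M'$.
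\end{proof}

\begin{corollary}\label{corner}
A flat $3\times3$ matrix $E$ is a submatrix of a complex Hadamard matrix of order $6$ if and only if $s+t\le9$ and
\[(2+\nu)^2(s-7-2\nu)\le\Phi\le(2-\nu)^2(s-7+2\nu),\qquad\nu=\sqrt{9-s-t}.\]
Every $B\in\mathcal B(-\gamma(E))$ occurs as an adjacent block.
\end{corollary}
\begin{proof}
Necessity follows from Lemma \ref{inv} and \eqref{id3}, applied to $B$. By Theorem \ref{complete}, sufficiency only requires a block $B$. For $s<9$ Proposition \ref{gram} provides one. If $s\ge9$, then $9-s\pm t\ge0$ forces $t=0$, and $\overline E$ with suitably rephased rows will do.
\end{proof}

Call $H$ \emph{self-conjugate} if it is equivalent to $\overline H$. Karlsson \cite{K1} proved that if $H\in\mathcal H$ has a $2\times2$ Hadamard submatrix, then it is equivalent to a matrix whose nine $2\times2$ blocks are all Hadamard. We need the following consequence.

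\begin{lemma}\label{karl}
If $H\in\mathcal H$ has a $2\times2$ Hadamard submatrix, then it is self-conjugate.
\end{lemma}
\begin{proof}
Write the nine blocks as $\sqrt2\,U_{ab}$, and put $V_{ab}=U_{11}U_{a1}^{-1}U_{ab}U_{1b}^{-1}$. Then $V_{1b}=V_{a1}=I$. Orthogonality gives $V_{22}=V_{33}=V$ and $V_{23}=V_{32}=-I-V$. Both matrices are unitary, so $V$ has its eigenvalues in $\{\omega,\omega^2\}$ and $-I-V=V^2$.

If $\det V=1$, we can rescale block rows and block columns so that all $U_{ab}$ lie in $SU(2)$. Then $\overline{U}_{ab}=JU_{ab}J^{-1}$ with $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and $H$ is self-conjugate.

Otherwise $V$ is scalar. Then $U_{21}U_{11}^{-1}$ and $U_{31}U_{11}^{-1}$ map all six columns of the first two rows to flat vectors. If one of them is not monomial, these rows are a real pair. If both are monomial, $H$ contains a triplet equivalent to $T_I$. In either case $H$ is of Fourier type. Finally, $\overline{H}_\Delta$ is equivalent to $H_{\Delta^{-1}}$, and exchanging the block columns shows that this is equivalent to $H_\Delta$.
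\end{proof}

\section{The classification: A high-level perspective}

The classification rests on a distinguished kind of corner.

\begin{definition}
A flat $3\times3$ matrix is \emph{canonical} if
\[|p|,|q|,|r|>1,\qquad t>0,\qquad s+t<5 .\]
\end{definition}

This property is invariant under equivalence and conjugation. We can now state our main result, in which the set of classes carries the quotient topology.

\begin{theorem}\label{main}
The space of equivalence classes of complex Hadamard matrices of order $6$ is homeomorphic to the disjoint union of $S^4$ and a point, the class of $S_6^{(0)}$. The homeomorphism can be chosen so that complex conjugation is the reflection of $S^4$ in its equator. A matrix $H\in\mathcal M$ which is not self-conjugate has exactly two canonical submatrices, and they are complementary.
\end{theorem}

Let $M$ be the quotient of $\mathcal M$ by rephasing, that is, the set of its dephased members. It is a compact connected analytic $4$-manifold. Row and column permutations form a group $\Gamma$ acting on $M$, and $\mathcal X=M/\Gamma$. Adding conjugation gives $G=\Gamma\times\mathbb Z_2$. Let $M^*$ be the set of points with trivial stabilizer in $G$, and let $\Gamma_0\subset\Gamma$ consist of the permutations preserving each of the four blocks. Put
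\[\mathcal D=\{H\in M:\ E\text{ is canonical},\ \Im w(E)>0\},\qquad
\iota(H)=\begin{bmatrix}\overline D&\overline C\\ \overline B&\overline E\end{bmatrix},\]
and let $G_0$ be generated by $\Gamma_0$ and $\iota$. The proof has six steps.

\begin{enumerate}[\#1: ]
\item Find explicit coordinates on $\mathcal D/\Gamma_0$.
\item Compare the four blocks, and conclude that $\iota$ preserves $\mathcal D$.
\item Show that the part of $\mathcal D$ on which $G_0$ acts freely has quotient $\mathbb R^4$.
\item Show that the boundary of $\mathcal D$ consists of self-conjugate matrices.
\item Deduce that the number of canonical submatrices is constant on $M^*$, and evaluate it near one matrix. This gives $M^*/G\cong\mathbb R^4$.
\item Show that $M/G$ is a ball and that $\mathcal X$ is its double.
\end{enumerate}

\section{The classification: The details}

Throughout this section $p,q,r,s,t,\Phi$ refer to the block $E$. We put
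\[\mu=\sqrt{9-s+t},\qquad\nu=\sqrt{9-s-t},\qquad\tau=\Im w(B).\]
By orthogonality and Lemma \ref{inv}, the blocks $B$ and $C$ have invariants $(s,-t,\Phi)$, while $D$ has $(s,t,\Phi)$.

\smallskip
\noindent STEP \#1: Suppose that $\gamma$ satisfies the canonical inequalities. Then $3<s<5$ and $\mu>\nu>2$. The lower bounds in Proposition \ref{gram}(b) are negative, so they hold. Thus $\mathcal B(-\gamma)\neq\emptyset$ exactly when
\begin{equation}\label{bound}
\Phi\le\psi(2-\nu).
\end{equation}
As $\psi$ is strictly decreasing on $(-\infty,0]$, this implies $\Phi<\psi(2-\mu)$. By Proposition \ref{gram}(c) there are then two blocks $E$, with conjugate nonreal values of $w$. The blocks $B$ correspond to the real solutions of
\begin{equation}\label{tau}
4\tau^2=\big(\psi(2-\nu)-\Phi\big)\big(\Phi-\psi(2+\nu)\big).
\end{equation}

A triplet $[E,B]$ with $P,Q,R>0$ and $s\le5$ is regular. Indeed, a real pair makes one of $|p|,|q|,|r|$ equal to $1$ or $3$, and the submatrices of $T_I$ have $s\in\{0,9\}$. So the triplet has a unique completion in $\mathcal M$.

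Up to rephasing, $\gamma$ is determined by $P,Q,R$ and $pqr$. Since $0<t<2<2|pqr|$, the number $pqr$ is not real. Odd permutations of the rows of $E$ conjugate it. So we may require $\Im(pqr)>0$, and only the cyclic permutations remain. Therefore $\mathcal D/\Gamma_0$ is in bijection with
\[\{(P,Q,R,t,\tau):\ P,Q,R>0,\ 0<t<5-s,\ \eqref{tau}\text{ holds}\}/\mathbb Z_3 .\]
This is a homeomorphism, being the restriction of a continuous map on the compact space $M/\Gamma_0$ to a full preimage.

Let $\mathcal D_0$ be the part of $\mathcal D$ where $P=Q=R$. Its complement $\mathcal D_1$ is dense in $\mathcal D$, since lowering $\Phi$ preserves \eqref{bound}. On $\mathcal D_1$, the points $(P,Q,R)$ with given $s$ and $\Phi$ form a convex closed curve, parametrized by the polar angle about the point $P=Q=R$. So $\mathcal D_1/\Gamma_0$ is the product of a circle and the set $\mathcal A$ of values of $(s,\Phi,t,\tau)$.

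For fixed $s$, as $t$ runs from $0$ to $5-s$, the value $\psi(2-\nu)$ decreases strictly from $\psi(2-\sqrt{9-s})>0$ to $0$. So the pairs $(s,\Phi)$ which occur form the open disc
\[3<s<5,\qquad 0<\Phi<\min\left\{(s-3)^3/27,\ \psi(2-\sqrt{9-s})\right\}.\]
Over each pair, $t$ ranges over an interval $(0,t_0]$ with $t_0$ continuous in $(s,\Phi)$, and $\tau$ vanishes only at $t_0$. The coordinate $\operatorname{sgn}(\tau)(1-t/t_0)\in(-1,1)$ shows that $\mathcal A\cong\mathbb R^3$. Hence
\[\mathcal D_1/\Gamma_0\cong\mathbb R^3\times S^1,\]
and $\mathcal D/\Gamma_0$ is connected.

\smallskip
\noindent STEP \#2: At $p=\pm\ii$ the self-inversive cubic \eqref{cubic} has simple unimodular roots, so its roots are unimodular for all nearby $p$. Choose $p$ near $\ii$ with $|p|>1$ and $\Re p^3>0$. We obtain circulant blocks $E,B$ with $E$ canonical and $\gamma(B)=-\gamma(E)$. As in \cite{Sz1}, the matrix
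\begin{equation}\label{circ}
\begin{bmatrix}E&B\\B^*&-E^*\end{bmatrix}
\end{equation}
is Hadamard. Its rows and columns $1,4$ give a $2\times2$ Hadamard submatrix, so it lies in $\mathcal M$. After conjugation if necessary, it lies in $\mathcal D$.

By Lemma \ref{inv}, the product $(w(D)-w(E))(w(D)-\overline{w(E)})$ vanishes on the connected analytic manifold $M$. So one factor vanishes identically, and \eqref{circ} shows that it is the second. Exchanging the block columns as well, we recover the matching rule of \cite{CT2}:
\begin{equation}\label{match}
w(D)=\overline{w(E)},\qquad w(C)=\overline{w(B)}\qquad\text{on }M.
\end{equation}

On $\mathcal D$ we have $\Phi\ne0$. By Lemma \ref{inv}, no two rows or columns of any block have an inner product of modulus $1$. At \eqref{circ} all these moduli exceed $1$, and $\mathcal D/\Gamma_0$ is connected. This proves the following.

\begin{itemize}
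\item[($*$)] If $H\in M$ has a canonical corner $E$, then in each of the four blocks any two rows, and any two columns, have an inner product of modulus greater than $1$.
\end{itemize}

In particular $D$ is canonical. By \eqref{match}, $\iota$ maps $\mathcal D$ to itself and preserves $s,\Phi,t,\tau$.

\smallskip
\noindent STEP \#3: The involution $\iota$ acts on each circle in $\mathcal D_1/\Gamma_0\cong\mathcal A\times S^1$. We show that it reverses the orientation, using the flow of $\ii\nabla\Theta$ from the proof of Theorem \ref{complete}. This flow commutes with rephasing and with $\Gamma_0$.

Along it $\dot E=2\ii(AE-EA')$, where $A,A'$ are Hermitian, $A$ has zero diagonal, and
\[A_{12}=QRp,\qquad A_{23}=RPq,\qquad A_{31}=PQr.\]
So $EE^*$ has derivative $2\ii[A,EE^*]$. Its spectrum is constant, hence so are $s$ and $t$, and
\[(\dot P,\dot Q,\dot R)=4\Im(pqr)\,\big(P(Q-R),\ Q(R-P),\ R(P-Q)\big).\]
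Thus $\Phi$ is constant, and so is $\tau$ by \eqref{tau}. The right side does not vanish on $\mathcal D_1$, so each circle is a periodic orbit. Now $\iota$ is an antilinear isometry with $\Theta\circ\iota=\Theta$. It therefore reverses the flow, and with it the orientation of each circle.

It follows that $\iota$ has exactly two fixed points on each circle and exchanges the two arcs between them. The fixed points vary continuously, so they form two sections over $\mathcal A\cong\mathbb R^3$. Let $\mathcal V\subset\mathcal D_1$ be the preimage of the complement of these sections. Then
\[\mathcal V/G_0\cong\mathcal A\times(0,1)\cong\mathbb R^4 .\]

We check that $\mathcal V$ is exactly the part of $\mathcal D$ on which $G_0$ acts freely. Suppose that an element of $\Gamma_0$ fixes a point of $\mathcal D_1$. It preserves $P,Q,R$ and $\Im(pqr)$, so it does not permute the first three rows. The accompanying rephasing of these rows commutes with $EE^*$ and is therefore scalar. Since $E$ and $B$ are invertible, no columns are permuted, and then no rows are. So $G_0$ acts freely on $\mathcal V$.

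On the other hand, the $\Gamma_0$-class of every point of $\mathcal D\setminus\mathcal V$ is fixed by $\iota$. For $\mathcal D_0$ this holds because the class is determined by $s,t,\tau$. In particular all points of $\mathcal D\setminus\mathcal V$ are self-conjugate.

\smallskip
\noindent STEP \#4: Let $H$ lie in the closure of $\mathcal D$ but not in $\mathcal D$. Canonical corners have nonreal $w$, so $E$ is not canonical. Still $P,Q,R\ge0$, $t\ge0$, $\nu\ge2$, and \eqref{bound} holds. We show that $H$ is self-conjugate.

CASE 1: $\Phi=0$, say $|p|=1$. The four unimodular numbers $x_1,x_2,x_3,-p$ add up to zero, so they form two opposite pairs. Hence two of the $x_j$ are opposite, and Lemma \ref{karl} applies.

CASE 2: $\Phi>0$. Then \eqref{bound} gives $\nu>2$, so $t=0$. Hence $w(B)$ is $w(E)$ or $\overline{w(E)}$. The conclusion of ($*$) still holds, because $\Phi\neq0$. By \eqref{match} we may thus assume $w(B)=\overline{w(E)}$, transposing $H$ if necessary.

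Since $pqr$ is purely imaginary, there is a diagonal unitary $\Delta$ with $\gamma(\Delta\overline E)=\gamma(B)$ and $\gamma(\Delta\overline B)=\gamma(E)$. By Proposition \ref{gram}(c), the triplets $\Delta[\overline B,\overline E]$ and $[E,B]$ agree up to permuting and rephasing columns. They are regular, so their completions in $\mathcal M$ are equivalent.

\smallskip
\noindent STEP \#5: The action of $G$ on $M$ is faithful. Indeed, a nontrivial normal subgroup of $G$ contains conjugation or one of the two alternating groups. Conjugation moves every point of $\mathcal D$. Each alternating group meets $\Gamma_0$ nontrivially, and $\Gamma_0$ acts freely on $\mathcal D_1$.

By the principal orbit theorem \cite[Chapter IV]{Bre}, $M^*$ is open and dense and $M^*/G$ is connected. Let $n(H)$ be the number of canonical submatrices of $H$. It is $G$-invariant, and by Step \#4 it is locally constant on $M^*$. So it is constant there.

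We evaluate it near Bj\"orck's matrix (see \cite{TZ}), in the symmetric form $H_0=(b_{j+k})_{j,k\in\mathbb Z_6}$, where
\[b=(1,-\ii\overline\beta,\overline\beta,-\ii,\beta,-\ii\beta),\qquad|\beta|=1,\quad\Re\beta=\kappa=\frac{\sqrt3-1}2 .\]
Note that $\Re\beta^2=-2\kappa$. The quotients of its rows are shifts of the following sequences and their conjugates:
\[\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
b_{k+1}/b_k&-\ii\overline\beta&\ii&-\ii\beta&\ii\beta&-\ii&\ii\overline\beta\\
b_{k+2}/b_k&\overline\beta&\beta&\beta^2&\beta&\overline\beta&\overline\beta^2\\
b_{k+3}/b_k&-\ii&\ii\beta^2&-\ii\beta^2&\ii&-\ii\overline\beta^2&\ii\overline\beta^2
\end{array}\]
Each line adds up to zero and the first contains opposite entries, so $H_0\in\mathcal M$.

Suppose that some position carries a canonical submatrix in matrices arbitrarily close to $H_0$. It defines a partition of the rows and one of the columns. In the limit, all four blocks of $H_0$ have $s+|t|\le5$. By ($*$), all their row and column inner products have squared modulus in $[1,3]$.

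There are ten partitions of $\mathbb Z_6$ into two triples: the parity partition, three into intervals, and six partitions $\pi_l$ with a part $\{l,l+1,l+3\}$. In each, some $j$ and $j+2$ share a part. The sum of the middle line of the table has squared modulus
\begin{align*}
5+4\kappa&>3&&\text{over }\{1,2,3\},\\
1-4\kappa^2&<1&&\text{over }\{0,1,2\},\ \{2,3,4\},\ \{1,2,4\},\ \{4,5,1\}.
\end{align*}
So the columns are not partitioned into intervals, and by symmetry neither are the rows. If the column partition is $\pi_l$, then $l+j\not\equiv1\pmod3$ whenever rows $j$ and $j+2$ share a part. This excludes parity rows with columns $\pi_l$, and by symmetry the reverse.

If both partitions are of the third kind, the symmetry $(j,k)\mapsto(j+1,k-1)$ lets us take $\pi_0$ for the rows. The values $j=1,2$ then leave $l=1$ and $l=4$. In both cases the table shows that the block on rows $0,1,3$ and columns $l,l+1,l+3$ has
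\[s=2+|\beta+2\overline\beta|^2=7-8\kappa,\qquad t=-2\Re(\beta^4+2\beta^2)=24\kappa-6 .\]
Thus $s+t=1+16\kappa>5$, a contradiction.

So both partitions are the parity partition. At most two of its four blocks have $t>0$. Hence $n\le2$ near $H_0$. Since $n\ge2$ on the nonempty open set $\mathcal D$, we conclude that $n=2$ on $M^*$. Being canonical is an open condition, so $n\le2$ everywhere.

Thus $E$ and $D$ are the only canonical submatrices of a point of $\mathcal D$. An element of $G$ which takes such a point into $\mathcal D$ must preserve this pair of positions. It must also preserve the sign of $\Im w(E)$, so it lies in $G_0$. Every orbit in $M^*$ meets $\mathcal D$. Therefore $M^*\cap\mathcal D=\mathcal V$ and
\[M^*/G\cong\mathcal V/G_0\cong\mathbb R^4 .\]
By density, every orbit in $M$ meets the closure of $\mathcal D$. Steps \#3 and \#4 now show that $M\setminus M^*$ is exactly the set of self-conjugate matrices. This proves the last assertion of Theorem \ref{main}.

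\smallskip
\noindent STEP \#6: The covering $M^*\to M^*/G\cong\mathbb R^4$ is trivial, so $G$ permutes the components of $M^*$ freely.

Let $H\in M$. In a suitable ball around $H$, its stabilizer $G_H$ acts by orthogonal maps. Let $W$ be the subgroup generated by the reflections in $G_H$. It is transitive on the chambers cut out by their mirrors. The set $M^*$ meets an open chamber in the complement of finitely many subspaces of codimension at least $2$, which is connected. An element of $G_H$ preserving a chamber therefore preserves a component of $M^*$, and is trivial. Hence $G_H=W$.

Consequently $Y=M/G$ is modelled on a closed chamber near every point outside $M^*/G$. So $Y$ is a compact topological $4$-manifold with boundary, and its interior is $M^*/G\cong\mathbb R^4$.

The map $\mathcal X\to Y$ is the quotient by conjugation. It is one-to-one over $\partial Y$ by Step \#5, and it is a trivial double cover over the interior. Each sheet, together with the preimage of $\partial Y$, is compact and maps bijectively onto $Y$. So $\mathcal X$ is the double of $Y$, and conjugation exchanges the halves.

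The boundary of $Y$ has a collar \cite{Br2}. Thus $\mathcal X$ is a closed manifold covered by two open copies of $\mathbb R^4$. By a standard consequence of Brown's generalized Schoenflies theorem \cite{Br1} (see \cite[Section 1.8]{Ru}), such a manifold is homeomorphic to $S^4$. As $\mathcal M$ is compact, the one remaining class is an isolated point.

Finally, $\mathbb R^4$ is connected and simply connected at infinity, so the collar shows that $\partial Y$ is connected and simply connected. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), it is a $3$-sphere. It is bicollared in $\mathcal X$, so $Y$ is a closed ball by \cite{Br1}. Conjugation is therefore the reflection in an equator, and Theorem \ref{main} is proved. \qed

\begin{rem}
The coordinates of Step \#1 are effective. Given $(P,Q,R,t,\tau)$, the proof of Proposition \ref{gram} produces $E$ and $B$ by diagonalizing two unitary matrices of order $3$. By ($*$) and \eqref{match}, the same procedure gives $C^T$. Then $D=-CE^*(B^{-1})^*$, as in \cite{Sz2}, and no unimodularity test is needed.
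\end{rem}

\begin{rem}
Step \#5 also shows that a matrix in $\mathcal M$ which is fixed, up to rephasing, by a nontrivial pair of row and column permutations is self-conjugate. So all matrices with such a symmetry lie on the equator.
\end{rem}

By Step \#6 the mirrors divide the boundary of the ball $Y$ into faces. We have not determined this finer structure. The symmetries of the known families suggest the following.

\begin{conjecture}
The ball $Y$ is combinatorially a product of two triangles, and its six facets have the linear Coxeter diagram with labels $6,3,3,3,6$. In particular $M$ is aspherical and has Euler characteristic $1440$.
\end{conjecture}

\end{document}
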